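\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Asymmetry of the intersection form]{Asymmetry of the
  intersection form on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Kapovich's theorem that the intersection
  form on a free group of rank at least two has no symmetric extension
  to pairs of geodesic currents. The proof computes no stretching
  factors, and it works with any current of full support in place of
  the uniform current.
\end{abstract}

\maketitle

\section{Introduction}

Geodesic currents are invariant measures on the space of pairs of
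distinct boundary points of a hyperbolic group. For a closed surface,
Bonahon~\cite{Bo86,Bo88} constructed a symmetric intersection number
of currents, and showed that length in a hyperbolic metric is
intersection with the Liouville current of that metric.

For a free group $F$ of rank $k\ge 2$ there is an intersection form
$I(\ell,\nu)$ that pairs the length function $\ell$ of a free discrete
action on a tree with a current $\nu$. It is studied by
Kapovich~\cite{Ka}, who attributes its definition to Lustig and
Hubert. A free basis $A$ determines both a length function $\ell_A$
and a uniform current $n_A$, the counterpart of the Liouville current.
Kapovich proved~\cite[Theorem~9.2]{Ka} that no symmetric
$Out(F)$-equivariant pairing of currents recovers a positive multiple
of $I(\ell_A,\cdot)$ as intersection with $n_A$. The pairing is not
assumed to be continuous or bilinear. We reprove this result, for all
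$k\ge 2$ at once, as Theorem~\ref{asym} below.

The problem is to find an automorphism $\phi$ with $I(\ell_A,\phi
n_A)\ne I(\ell_A,\phi^{-1}n_A)$. In~\cite{Ka} these two numbers are
first identified with the generic stretching factors of Kaimanovich,
Kapovich and Schupp~\cite{KKS}, by approximating $n_A$ with random
words. They are then evaluated for a product of three Nielsen
automorphisms, through five lemmas that count subwords of length up to
five. For $k\ge 3$ one can instead combine the growth estimates of
Kapovich and Lustig~\cite{KL15} with the existence of automorphisms
that grow at a different rate from their inverses (see~\cite{HM}).
That route depends on the theory of the intersection form on the
boundary of outer space, and such automorphisms do not exist in rank
two.

Our argument evaluates neither number. The lengths of the images of a
current under certain products of two Nielsen automorphisms
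$\sigma,\tau$ satisfy a linear relation. Symmetry would allow us to
invert every automorphism in this relation. A second difference of
the inverted relation then reads
\[
n_A(\sigma B)=n_A(B)+n_A(\tau B)
\]
for a nonempty compact open set $B$ of geodesics. This is impossible,
because $\sigma$ maps $B$ into a translate of $B$. Random words,
ergodic theorems, the density of rational currents and the continuity
of $I$ play no part, and all we use about $n_A$ is that one cylinder
has positive measure.

Several ingredients come from earlier work. The reduction to a
comparison of $\phi$ with $\phi^{-1}$ is taken from~\cite{Ka}, as is
the pair $\sigma,\tau$, except that we multiply on the left.
Formula~\eqref{wh} is a case of Whitehead's length formula, written in
terms of cuts as in~\cite[Chapter~I.4]{LS}. Kapovich and
Lustig~\cite[Section~5]{KL07} extended it to currents by density and
used the resulting convexity of length along the powers of a Nielsen
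automorphism. We prove the formula directly on the boundary, a point of
view on lengths of currents that is also used by
Francaviglia~\cite{Fr}.

\section{Basic definitions}

\begin{conv}
  Throughout, $F$ is a free group of finite rank $k\ge 2$, $A$ is an
  arbitrary free basis of $F$, and $a,b\in A$ are distinct. We regard
  $\partial F$ as the space of infinite reduced words over $A^{\pm1}$,
  and $\partial^2F$ is the set of ordered pairs of distinct points of
  $\partial F$. For $x\in A^{\pm1}$ let $C_x\subseteq\partial F$
  consist of the words with first letter $x$. Its complement is
  \begin{equation}\label{compl}
    C_x^c=xC_{x^{-1}}.
  \end{equation}
  Every $\phi\in Aut(F)$ extends to a homeomorphism of $F\cup\partial
  F$ with $\phi(g\xi)=\phi(g)\phi(\xi)$ for $g\in F$ and
  $\xi\in\partial F$ (see~\cite{Co}). This standard fact, which is
  needed to state the theorem, is the only one we quote in its proof.
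\end{conv}

\begin{defn}[Currents and their lengths]
  The set $Curr(F)$ of \emph{geodesic currents} consists of the
  locally finite $F$-invariant positive Borel measures on
  $\partial^2F$. Automorphisms act on it by
  $(\phi\nu)(E)=\nu(\phi^{-1}E)$, and this action factors through
  $Out(F)$.

  For a nontrivial reduced word $v$, choose a segment labelled $v$ in
  the Cayley tree of $(F,A)$. Let $\langle v,\nu\rangle$ be the
  $\nu$-measure of the set of oriented geodesics that traverse this
  segment in its own direction. The \emph{uniform current} $n_A$ has
  $\langle v,n_A\rangle=\frac{1}{2k(2k-1)^{|v|-1}}$. The
  \emph{intersection form} at $\ell_A$ is by definition
  \[
  I(\ell_A,\nu)=\sum_{x\in A^{\pm1}}\langle x,\nu\rangle .
  \]
  We abbreviate it to $\|\nu\|$ and call it the \emph{length} of $\nu$.
\end{defn}

\begin{notation}
  For $\nu\in Curr(F)$ and disjoint closed-open sets
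  $S,T\subseteq\partial F$ put
  \[
  \nu[S,T]:=\nu(S\times T)+\nu(T\times S),\qquad \nu[S]:=\nu[S,S^c].
  \]
  These numbers are finite by compactness. Additivity of $\nu$ gives
  \begin{equation}\label{cut}
    \nu[S\cup T]=\nu[S]+\nu[T]-2\nu[S,T].
  \end{equation}
  A geodesic crosses the edge between $1$ and $x$ if and only if
  exactly one of its ends lies in $C_x$. Thus $\nu[C_x]=\langle
  x,\nu\rangle+\langle x^{-1},\nu\rangle$, and so
  \begin{equation}\label{len}
    \nu[C_x]=\nu[C_{x^{-1}}],\qquad \|\nu\|=\sum_{x\in A}\nu[C_x].
  \end{equation}
\end{notation}

\section{Two Nielsen automorphisms}

Let $\tau$ send $b$ to $ab$, let $\sigma$ send $a$ to $ba$, and let
each of them fix the remaining elements of $A$. Define disjoint
closed-open subsets of $\partial F$ by
\[
X:=aC_b,\qquad Y:=(C_a\cup C_{a^{-1}}\cup C_b)^c .
\]
Note that $Y$ contains $C_{b^{-1}}$.

\begin{lem}\label{nielsen}
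  We have $\tau C_b=X$, $\tau Y=Y$ and $\tau^{-1}C_a=C_a\cup C_b$. For
  every current $\nu$ we have $(\tau\nu)[C_x]=\nu[C_x]$ whenever $x\in
  A-\{a\}$, and
  \begin{equation}\label{wh}
    \|\tau\nu\|=\|\nu\|+\nu[C_b]-2\nu[C_a,C_b].
  \end{equation}
\end{lem}

\begin{proof}
  Write a reduced word as $a^{p_1}x_1a^{p_2}\cdots x_ma^{p_{m+1}}$,
  with $p_i\in\mathbb Z$ and letters $x_i\ne a^{\pm1}$. Applying
  $\tau$ adds $1$ to $p_i$ if $x_i=b$, and subtracts $1$ from $p_i$ if
  $x_{i-1}=b^{-1}$. When $x_{i-1}=x_i^{-1}$, both or neither of these
  changes occur, so $p_i$ stays nonzero. Hence no $x_i$ is cancelled.

  The sets $a^pC_x$, where $p\in\mathbb Z$ and $x\ne a^{\pm1}$,
  partition the complement in $\partial F$ of the two $\tau$-fixed
  points $a^{\pm\infty}$. By the previous paragraph and continuity,
  $\tau$ maps $a^pC_b$ into $a^{p+1}C_b$ and maps every other piece
  into itself. Since $\tau$ is bijective, ``into'' can be replaced by
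  ``onto''. The three equalities of sets follow, because $C_a$
  consists of $a^\infty$ and the pieces with $p>0$.

  If $x\in A-\{a\}$ then $\tau$ preserves $C_{x^{-1}}$, so
  $(\tau\nu)[C_x]=\nu[C_x]$ by~\eqref{len}. The remaining term of
  $\|\tau\nu\|$ is $(\tau\nu)[C_a]=\nu[C_a\cup C_b]$, and~\eqref{cut}
  gives~\eqref{wh}.
\end{proof}

Inverting or permuting elements of $A$ changes neither the sets $C_x$
nor the length. Thus Lemma~\ref{nielsen} also applies to $\tau^{-1}$
and to $\sigma$, with $(a,b)$ replaced by $(a^{-1},b)$ and by $(b,a)$
respectively.

\begin{lem}\label{three}
  Let $\nu\in Curr(F)$. Then:
  \begin{enumerate}
  \item[(a)] The number $\|\tau\nu\|+\|\nu\|-\|\sigma\nu\|$ does not
    change when $\nu$ is replaced by $\tau\nu$.
  \item[(b)] $\|\nu\|-2\|\tau^{-1}\nu\|+\|\tau^{-2}\nu\|=2\nu[X,Y]$.
  \item[(c)] $\nu[\sigma X,\sigma Y]\le\nu[X,Y]$.
  \end{enumerate}
\end{lem}

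\begin{proof}
  (a) The formulas~\eqref{wh} for $\tau$ and for $\sigma$ have the
  same last term. Hence
  \[
  \|\tau\nu\|+\|\nu\|-\|\sigma\nu\|=\|\nu\|+\nu[C_b]-\nu[C_a]
  =\nu[C_b]+\sum_{x\in A-\{a\}}\nu[C_x],
  \]
  and each term on the right is $\tau$-invariant by
  Lemma~\ref{nielsen}.

  (b) Add the formulas~\eqref{wh} for $\tau$ and for $\tau^{-1}$,
  applied to the current $\rho=\tau^{-1}\nu$. Since $C_b^c=C_a\sqcup
  C_{a^{-1}}\sqcup Y$, we get
  \[
  \|\tau\rho\|-2\|\rho\|+\|\tau^{-1}\rho\|=2\rho[C_b,Y]
  =2\nu[\tau C_b,\tau Y]=2\nu[X,Y].
  \]

  (c) The set $\sigma^{-1}C_b=C_a\cup C_b$ contains $C_b$ and is
  disjoint from $Y$. Together with~\eqref{compl}, this gives
  \[
  \sigma X=ba\,\sigma(C_b)\subseteq baC_b=bX,\qquad
  \sigma Y\subseteq C_b^c=bC_{b^{-1}}\subseteq bY.
  \]
  The inequality follows from the $F$-invariance of $\nu$.
\end{proof}

\section{The obstruction to a symmetric intersection form}

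\begin{prop}\label{differ}
  If $\mu\in Curr(F)$ and $\langle ba^2b,\mu\rangle>0$, then
  $\|\phi\mu\|\ne\|\phi^{-1}\mu\|$ for some $\phi\in Aut(F)$.
\end{prop}

\begin{proof}
  Assume that $\|\phi\mu\|=\|\phi^{-1}\mu\|$ for all $\phi$. By
  Lemma~\ref{three}(a) the sequence
  \[
  c_n:=\|\tau^{n+1}\mu\|+\|\tau^n\mu\|-\|\sigma\tau^n\mu\|
  \]
  is constant. Inverting the three automorphisms, we obtain
  \[
  c_n=\|\tau^{-n}(\tau^{-1}\mu)\|+\|\tau^{-n}\mu\|
  -\|\tau^{-n}(\sigma^{-1}\mu)\|.
  \]
  Now Lemma~\ref{three}(b), applied to $\tau^{-1}\mu$, $\mu$ and
  $\sigma^{-1}\mu$, yields
  \[
  0=\tfrac12(c_0-2c_1+c_2)
  =\mu[\tau X,\tau Y]+\mu[X,Y]-\mu[\sigma X,\sigma Y].
  \]
  By Lemma~\ref{three}(c) the right-hand side is at least
  \[
  \mu[\tau X,\tau Y]=\mu[a^2C_b,Y]\ge\mu(C_{b^{-1}}\times a^2C_b)
  =\langle ba^2b,\mu\rangle>0,
  \]
  a contradiction.
\end{proof}

\begin{thm}\label{asym}
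  Let $A$ be any free basis of a free group $F$ of finite rank $k\ge2$,
  and let $r>0$. Let $\mu$ be the uniform current $n_A$ or, more
  generally, any current with $\langle ba^2b,\mu\rangle>0$ for some
  distinct $a,b\in A$. Then no map $\hat I:Curr(F)\times
  Curr(F)\to\mathbb R$ satisfies
  \[
  \hat I(\nu,\nu')=\hat I(\nu',\nu),\quad
  \hat I(\phi\nu,\phi\nu')=\hat I(\nu,\nu'),\quad
  \hat I(\mu,\nu)=rI(\ell_A,\nu)
  \]
  for all $\nu,\nu'\in Curr(F)$ and all $\phi\in Out(F)$.
\end{thm}

\begin{proof}
  Such a map would give, for every $\phi$,
  \[
  r\|\phi\mu\|=\hat I(\mu,\phi\mu)=\hat I(\phi^{-1}\mu,\mu)
  =\hat I(\mu,\phi^{-1}\mu)=r\|\phi^{-1}\mu\|,
  \]
  which Proposition~\ref{differ} rules out.
\end{proof}

\begin{rem}
  The case $\mu=n_A$ is Kapovich's theorem. The general case shows
  that symmetry cannot be restored by assigning to $\ell_A$ some other
  current of full support. Since $\hat I$ is evaluated only on the
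  orbit of $\mu$, the proof is unchanged if all currents are required
  to be invariant under reversal of geodesics.
\end{rem}

\end{document}
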